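# A short proof of the stable limit laws for random walk in a moderately sparse random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the annealed stable limit theorems of Buraczewski, Dyszewski, Iksanov, Marynych and Roitershtein. We compute the Laplace transform of the hitting times from a two-term recursion and a telescoping identity. One argument covers all their cases and all indices $\alpha\in(0,2]$. It uses no branching processes, regeneration times, valleys or point processes. It also removes some hypotheses and gives a formula for the scale constant.

## 1. The result

Let $(\xi_k,\lambda_k)_{k\in\mathbb Z}$ be independent copies of $(\xi,\lambda)\in\mathbb N\times(0,1)$. Put $\rho_k=(1-\lambda_k)/\lambda_k$, $S_0=0$ and $S_k-S_{k-1}=\xi_k$. We call $(\xi_k,\rho_k)$ the $k$th *block*.

Set $\omega_{S_{k-1}}=\lambda_k$, and $\omega_i=1/2$ at all other sites. Given $\omega$, the walk $X$ starts at $0$ and steps from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. Let $T_n$ be the hitting time of $n$. The symbols $\mathbb P,\mathbb E$ refer to the annealed law.

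We assume $\mu:=\mathbb E\xi<\infty$ and one of the following.

**(I)** For some $\alpha\in(0,2]$ we have $\mathbb E\rho^\alpha=1$, $\mathbb E\rho^\alpha\log^+\rho<\infty$ and $\mathbb E(\rho\xi)^\alpha<\infty$. The law of $\log\rho$ is nonarithmetic. The tail $\mathbb P(\xi^2>x)$ is either $o(x^{-\alpha})$ or regularly varying of index $-\alpha$.

**(II)** The tail $\mathbb P(\xi^2>x)$ is regularly varying of index $-\alpha$, with $\alpha\in(0,2)$. For some $\kappa>\alpha$ we have $\mathbb E\rho^\kappa<1$ and $\mathbb E(\rho\xi)^\kappa<\infty$.

Throughout, $(\xi,\rho)$, $L$, $R$, $\eta$ and $\vartheta$ are independent. Here
$$L\overset d=\sum_{j\ge1}\rho_1\cdots\rho_{j-1}\,\xi_j,\qquad R\overset d=\sum_{j\ge1}\rho_1\cdots\rho_j\,\xi_j,$$
$\eta$ is standard exponential, and $\mathbb Ee^{-s\vartheta}=1/\cosh\sqrt s$. Thus $\vartheta$ is half the exit time of Brownian motion from $[-1,1]$, and has all moments.

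We use the Kesten–Goldie theorem ([12]; [9, Theorem 4.1]), which is also an input to the original proof. It says that under (I)
$$x^\alpha\,\mathbb P(R>x)\to C_R:=\frac{\mathbb E[(\rho\xi+\rho R)^\alpha-(\rho R)^\alpha]}{\alpha\,\mathbb E\rho^\alpha\log\rho}\in(0,\infty).\tag{1}$$

Put $K=\Gamma(1+\alpha)\,C_R\,\mathbb E[(\rho L+\xi)^\alpha-(\rho L)^\alpha]$ under (I), and $K=0$ under (II). Lemma 3 shows that $K$ is finite. Define
$$F(x)=Kx^{-\alpha}+\mathbb E\vartheta^\alpha\,\mathbb P(\xi^2>x),$$
$$\nu(x)=\mathbb P(\vartheta\xi^2>x)+\mathbb P\big(\rho L\,\eta R\le x<(\rho L+\xi)\,\eta R\big).$$
The function $F$ is regularly varying of index $-\alpha$. Choose a continuous function $b$, regularly varying of index $1/\alpha$, such that as $x\to\infty$
$$xF(b(x))\to\mu\quad(\alpha<2),\qquad \frac{x}{b(x)^2}\int_1^{b(x)}2yF(y)\,dy\to\mu\quad(\alpha=2).$$
With $\gamma$ denoting Euler's constant, set
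$$m(x)=\begin{cases}0,&\alpha<1,\\[2pt] \mu^{-1}\int_0^{e^{-\gamma}b(x)}\nu(y)\,dy,&\alpha=1,\\[2pt] \mu^{-1}\int_0^\infty\nu(y)\,dy=\dfrac{\mathbb E\xi^2}{2\mu}+\dfrac{\mathbb E\rho\xi}{1-\mathbb E\rho},&\alpha>1.\end{cases}$$

Finally, let $\mathcal S_\alpha$ satisfy $\log\mathbb Ee^{-t\mathcal S_\alpha}=\Lambda(t)$ for $t>0$, where
$$\Lambda(t)=-\Gamma(1-\alpha)t^\alpha\ \ (\alpha\ne1,2),\qquad \Lambda(t)=t\log t\ \ (\alpha=1),\qquad\Lambda(t)=t^2/2\ \ (\alpha=2).$$
These are the stable laws used in [1], and $\mathcal S_2$ is standard normal.

**Theorem.** *Assume $\mathbb E\xi<\infty$ and either (I) or (II). Then, under $\mathbb P$,*
$$\frac{T_n-2n\,m(n)}{2\,b(n)}\ \Longrightarrow\ \mathcal S_\alpha .$$

### Previous results

The case $\xi\equiv1$ is the theorem of Kesten, Kozlov and Spitzer [13], proved with a branching process in a random environment. Enriquez, Sabot and Zindy [7] (for $\alpha<1$) and Enriquez, Sabot, Tournier and Zindy [8] (for $\alpha<2$) reproved it by analysing deep valleys of the potential, and identified the constants. Basrak and Kevei [2] gave another analysis of the branching process, using tail processes and point processes.

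Matzavinos, Roitershtein and Seol [14] introduced sparse environments and proved stable limits for bounded $\xi$. The general result is due to Buraczewski, Dyszewski, Iksanov, Marynych and Roitershtein [1, Theorems 2.2 and 2.6]. Theirs is the only proof of it that I know. It requires:

- exponential moments for the extinction times of the branching process;
- a limit theorem, with convergence of moments, for a critical process with immigration;
- tail asymptotics for randomly stopped sums;
- an adaptation of the tail analysis in [13];
- a separate argument when $\xi$ and $\rho$ contribute equally.

### What is new

The proof below replaces all of these steps by three elementary lemmas. Besides (1), it uses only textbook probability and regular variation.

The Theorem contains both main theorems of [1], as Section 4 checks. In their balanced case (A3) it is stronger: it allows $\alpha=2$, and it drops the hypotheses $\mathbb E\rho^{\alpha+\varepsilon}<\infty$ and $\mathbb E\rho^\alpha\xi^{\alpha+\varepsilon}<\infty$. The scale constant, left implicit in [1], is expressed through $L$ and $R$.

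Three ideas come from elsewhere.

- Recursions for quenched Laplace transforms of hitting times are classical. See [6], and the use of Kotani's formula for diffusions in [11].
- Correcting a transform by a dual perpetuity is suggested by the spectral method for affine recursions [5, 10]. No spectral theory is needed here.
- Estimating a difference of two tails, as in Lemma 3, is Goldie's device [9].

## 2. The Laplace transform of the hitting times

### 2.1 Setup

Under (I) put $\kappa=\alpha$. Under (II) decrease $\kappa$ so that $\alpha<\kappa<\min(2,2\alpha)$. Put
$$p=\kappa/2\le1,\qquad V=(1+\rho)\xi,\qquad W=V(1+R),$$
and fix $q\in(p,\kappa)$.

Since $\xi$ has all moments of order less than $2\alpha$, we have $\mathbb EV^\kappa<\infty$. By Jensen's inequality, $\mathbb E\rho^s<1$ for $0<s<\kappa$. Hence $L$ and $R$ have all moments of order less than $\kappa$, and under (II) also of order $\kappa$.

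Using (1) or Markov's inequality, $\mathbb P(1+R>y)\le Cy^{-\kappa}$. Conditioning on $V$ gives
$$\mathbb P(W>y)\le Cy^{-\kappa},\qquad y>0.\tag{2}$$
In this section, constants $C$ depend only on $\kappa$, $q$ and the law of $(\xi,\rho)$.

In the electrical network of the walk, the edges of block $k\ge1$ have resistance $\rho_1\cdots\rho_k$. The positive half-line has finite resistance, distributed as $R$. The negative half-line has infinite resistance. So $X_n\to+\infty$ a.s.

Deleting all steps along edges of $(-\infty,0]$ gives the walk reflected at $0$. This changes every $T_n$ by at most one a.s. finite random variable, which does not depend on $n$. Let $\tau_k$ be the hitting time of $S_k$ by the reflected walk.

Write $\langle z\rangle=\min(z,1)$, and let $\|\cdot\|$ be the $L^2$ norm. For small $\varepsilon>0$ put $\theta=\sqrt\varepsilon$ and
$$\Psi(\varepsilon)=\varepsilon\int_0^\infty e^{-\varepsilon x}\nu(x)\,dx,\qquad \delta=\delta(\varepsilon)=\|\langle\varepsilon\xi^2\rangle\|^2+\begin{cases}\varepsilon^\kappa,&\kappa<2,\\ \varepsilon^2\log(1/\varepsilon),&\kappa=2.\end{cases}$$
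Note that $\delta\to0$, that $\varepsilon^p\le\sqrt\delta$, and that $\varepsilon^{\min(q,1)}=o(\sqrt\delta)$.

**Proposition.** *If $\varepsilon\to0$ and $k\to\infty$ with $k\delta(\varepsilon)$ bounded, then*
$$\log\mathbb E(\cosh\theta)^{-\tau_k}=-k\Psi(\varepsilon)+o(1).$$

The rest of this section proves the Proposition.

### 2.2 An exact formula

Let $c_k=\cosh(\theta\xi_k)$ and $\sigma_k=\theta^{-1}\sinh(\theta\xi_k)$. Then
$$c_k^2-\varepsilon\sigma_k^2=1,\qquad \xi_k\le\sigma_k\le c_k\xi_k.\tag{3}$$
Define $u_0=1$, $x_0=0$ and
$$u_k=u_{k-1}(c_k+\varepsilon\sigma_k\rho_kx_{k-1}),\qquad x_k=\frac{\sigma_k+c_k\rho_kx_{k-1}}{c_k+\varepsilon\sigma_k\rho_kx_{k-1}}.\tag{4}$$
Consider the function on $[0,\infty)$ given by
$$h(S_{k-1}+y)=u_{k-1}\big(\cosh\theta y+\theta\rho_kx_{k-1}\sinh\theta y\big),\qquad0\le y\le\xi_k .$$
It is continuous, with $h(S_k)=u_k$, $h'(S_k-)=\varepsilon u_kx_k$ and $h'(S_k+)=\rho_{k+1}\varepsilon u_kx_k$. Thus $h'(0+)=0$, and $\omega_ih'(i+)=(1-\omega_i)h'(i-)$ for every integer $i\ge1$.

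Since $h''=\theta^2h$ between integers,
$$h(i\pm1)=h(i)\cosh\theta\pm h'(i\pm)\,\theta^{-1}\sinh\theta .$$
So, given $\omega$, one step of the reflected walk multiplies the mean of $h$ by $\cosh\theta$. The corresponding martingale is bounded up to time $\tau_k$, and optional stopping gives
$$a_k:=\mathbb E(\cosh\theta)^{-\tau_k}=\mathbb E[1/u_k].$$

Let $\mathbb E_k$ denote expectation for the law of the environment tilted by the density $1/(a_ku_k)$. Under this law, the blocks after the $k$th keep their distribution and remain independent of the first $k$ blocks.

### 2.3 The tilt hardly affects $x_k$

**Lemma 1.** *For small $\varepsilon$ we have $\sup_k\mathbb E_kx_k^q\le C$. As $\varepsilon\to0$ and $k\to\infty$ in any manner, the law of $x_k$ under $\mathbb E_k$ converges to that of $L$.*

*Proof.* By (3) and (4), $x_k\le\xi_k+\rho_kx_{k-1}$. Therefore
$$x_k\le\sum_{j=1}^k\ell_j,\qquad \ell_j:=\rho_k\cdots\rho_{k-j+2}\,\xi_{k-j+1},$$
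with $\ell_1=\xi_k$. Since $u_k\ge u_{k-j}$, every function $H\ge0$ of the blocks $k-j+1,\dots,k$ satisfies
$$\mathbb E_kH\le\frac{a_{k-j}}{a_k}\,\mathbb EH.\tag{5}$$

Fix $w\in(\mathbb E\rho^q,1)$. We show by induction that, for small $\varepsilon$, $a_i\ge wa_{i-1}$ for all $i\ge1$. Suppose this holds for $1\le i\le k$. Use (5) and the inequality $\sum_j\ell_j\le2\max_jj^2\ell_j$. For every $M\ge0$ we get
$$\mathbb E_k\Big(\sum_{M<j\le k}\ell_j\Big)^q\le2^q\,\mathbb E\xi^q\sum_{j>M}j^{2q}w^{-j}(\mathbb E\rho^q)^{j-1}=:r_M.\tag{6}$$
The numbers $r_M$ are finite, do not depend on $k$ or $\varepsilon$, and tend to $0$.

In particular $\mathbb E_kx_k^q\le r_0$, so the event $x_k\le1/\theta$ has tilted probability at least $1-r_0\theta^q$. Hence
$$\frac{a_{k+1}}{a_k}=\mathbb E_k\frac{u_k}{u_{k+1}}\ge(1-r_0\theta^q)\,\mathbb E\frac1{\cosh(\theta\xi)\,(1+\theta\rho\xi)} .$$
The right side does not depend on $k$ and tends to $1$ as $\varepsilon\to0$. This closes the induction and proves the moment bound. It also shows that $a_{k+1}/a_k\to1$ uniformly in $k$.

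Now fix $M$. By (5), the tilted law of the blocks $k-M+1,\dots,k$ is at most $1+o(1)$ times their original law. So it converges to that law in total variation.

Let $x_k^M$ be the result of running (4) through these $M$ blocks, starting from $x=0$. By (3), the map $x_{k-1}\mapsto x_k$ is increasing, so
$$x_k^M\le x_k\le\sum_{j\le M}\ell_j+\sum_{M<j\le k}\ell_j .$$
For fixed values of the $M$ blocks, $x_k^M\to\sum_{j\le M}\ell_j$ as $\varepsilon\to0$. Thus $x_k^M$ and $\sum_{j\le M}\ell_j$ both converge in law to the $M$th partial sum of $L$. Use (6) and let $M\to\infty$. ∎

### 2.4 The telescoping identity

Let $R_k=\sum_{j>k}\rho_{k+1}\cdots\rho_j\,\xi_j$. This variable has the law of $R$, is independent of the first $k$ blocks, and satisfies $R_k=\rho_{k+1}(\xi_{k+1}+R_{k+1})$.

The key step is to replace $a_k$ by
$$\varphi_k=\mathbb E\,\frac1{u_k(1+\varepsilon x_kR_k)} .$$
The extra factor anticipates the effect of $x_k$ on all later blocks. As a result, the increments of $\varphi_k$ depend on $x_k$ so weakly that Lemma 1 suffices to evaluate them.

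Write $f(z)=1/(1+z)$, $c=\cosh(\theta\xi)$ and $\sigma=\theta^{-1}\sinh(\theta\xi)$. By (4),
$$\varphi_k-\varphi_{k+1}=a_k\,\mathbb E_k\,g(x_k),\tag{7}$$
where
$$g(x)=\mathbb E\Big[f\big(\varepsilon\rho x(\xi+R)\big)-\frac1D\Big],\qquad D=c+\varepsilon\sigma\rho x+\varepsilon(\sigma+c\rho x)R .$$
We compare $g$ with
$$G(x)=\mathbb E[1-1/c]+\mathbb E\big[f(\varepsilon\rho xR)-f(\varepsilon(\rho x+\xi)R)\big].$$
Since $1/c=\mathbb E[e^{-\varepsilon\vartheta\xi^2}\mid\xi]$ and $f(z)=\mathbb Ee^{-z\eta}$, Fubini's theorem gives
$$\mathbb EG(L)=\Psi(\varepsilon).\tag{8}$$

**Lemma 2.** *For $x,x'\ge0$, as $\varepsilon\to0$:*

*(a) $|G(x)-G(x')|\le C\delta\,(|x-x'|^p+|x-x'|^{p/2})$.*

*(b) $|g(x)-G(x)|\le C\delta\,(1+x)^p$, and $g-G=o(\delta)$ uniformly on bounded sets.*

*(c) $\Psi(\varepsilon)=o(\sqrt\delta)$.*

*Proof.* For $z,s,t\ge0$,
$$0\le f(z)-f(z+s)-f(z+t)+f(z+s+t)\le2\langle s\rangle\langle t\rangle.\tag{9}$$
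Indeed, the middle expression equals $\int_0^s\int_0^t2(1+z+y+y')^{-3}\,dy\,dy'$. This is at most each of $2st$, $s$, $t$ and $1$.

(a) We have $\|\langle tW\rangle\|^2=2t^2\int_0^{1/t}y\,\mathbb P(W>y)\,dy$. By (2), this is at most $Ct^\kappa$ if $\kappa<2$, and at most $Ct^2(1+\log^+(1/t))$ if $\kappa=2$. In both cases
$$\|\langle\varepsilon zW\rangle\|\le C\sqrt\delta\,(z^p+z^{p/2}),\qquad z\ge0 .$$
By (9), $|G(x)-G(x')|\le2\,\mathbb E[\langle\varepsilon|x-x'|W\rangle\langle\varepsilon W\rangle]$. Now apply the Cauchy–Schwarz inequality.

(b) Put $y=\varepsilon(\rho xR+\rho x\xi+\xi R)$, so that $y\le\varepsilon(1+x)W$. By (3), $c+y\le D\le c(1+y)$. Equivalently,
$$f(c-1)f(y)\le1/D\le f(c-1+y).$$
Together with (9) at $z=0$, this gives
$$0\le1/D-f(y)+(1-1/c)\le2\langle c-1\rangle\langle y\rangle\le2\langle\varepsilon\xi^2\rangle\langle y\rangle .$$
Apply (9) again, with $z=\varepsilon\rho xR$, $s=\varepsilon\rho x\xi$ and $t=\varepsilon\xi R$. Adding the two estimates yields
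$$|g(x)-G(x)|\le2\,\mathbb E\big[\langle\varepsilon\xi^2\rangle\langle\varepsilon(1+x)W\rangle\big]+2\,\mathbb E\big[\langle\varepsilon xV\rangle\langle\varepsilon W\rangle\big].$$

Let $N(t)=\big\|\mathbb E[\langle tW\rangle\mid\xi,\rho]\big\|$, a nondecreasing function of $t$. Condition on $(\xi,\rho)$, then use Cauchy–Schwarz and $\langle z\rangle\le z^p$:
$$|g(x)-G(x)|\le2\sqrt\delta\,N(\varepsilon(1+x))+C\sqrt\delta\,x^pN(\varepsilon).\tag{10}$$
The same inequality $\langle z\rangle\le z^p$ gives
$$N(t)\le t^p\,\|V^p\|\,\mathbb E(1+R)^p=Ct^p.$$
With (10), this proves the first claim.

If $p<1$, then $\langle tW\rangle/t^p\to0$ as $t\to0$, so $N(t)=o(t^p)$ by dominated convergence. If $p=1$, then $\varepsilon^p=o(\sqrt\delta)$. In both cases $N(M\varepsilon)=o(\sqrt\delta)$ for each fixed $M$. With (10), this proves the second claim.

(c) By (8) and (9), $0\le\Psi(\varepsilon)\le G(0)\le\mathbb E\langle\varepsilon\xi^2\rangle+N(\varepsilon)$. For every $M$, Cauchy–Schwarz gives
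$$\mathbb E\langle\varepsilon\xi^2\rangle\le\varepsilon M^2+\sqrt{\delta\,\mathbb P(\xi>M)}.$$
So both terms are $o(\sqrt\delta)$. ∎

### 2.5 Proof of the Proposition

Put $e_j=\big(\mathbb E_jg(x_j)-\Psi(\varepsilon)\big)/\delta$. Lemma 2 gives
$$|g(x)-G(L)|\le C\delta(1+x^p+L^p).$$
By (8) and Lemma 1, $e_j$ is therefore bounded uniformly in $j$ and in small $\varepsilon$.

Moreover, $e_j\to0$ along any sequence with $j\to\infty$ and $\varepsilon\to0$. To see this, use Skorokhod's representation to realise the convergence $x_j\to L$ of Lemma 1 almost surely. By Lemma 2(a) and (b), $(g(x_j)-G(L))/\delta$ tends to $0$ a.s. It has bounded moments of order $q/p>1$, so its mean tends to $0$.

Next, uniformly in $j$,
$$0\le1-\varphi_j/a_j\le\mathbb E_j\langle\varepsilon x_jR_j\rangle\le C\varepsilon^{\min(q,1)}=o(\sqrt\delta).\tag{11}$$
By (7), (11) and Lemma 2(c), again uniformly in $j$,
$$\log\frac{\varphi_{j+1}}{\varphi_j}=\log\Big(1-\frac{a_j}{\varphi_j}\big(\Psi(\varepsilon)+\delta e_j\big)\Big)=-\Psi(\varepsilon)-\delta e_j+o(\delta).$$
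Sum over $j<k$ and use $\varphi_0=1$. This gives $\log\varphi_k=-k\Psi(\varepsilon)+o(k\delta)$. Finally, $\log a_k=\log\varphi_k+o(1)$ by (11). ∎

## 3. Proof of the Theorem

**Lemma 3.** *We have $K<\infty$, and $\nu(x)\sim F(x)$ as $x\to\infty$.*

*Proof.* Consider the first term of $\nu$. Breiman's lemma [4] says that a regularly varying tail of index $-\alpha$ is asymptotically multiplied by $\mathbb E\vartheta^\alpha$ when the variable is multiplied by an independent $\vartheta\ge0$ having a moment of order greater than $\alpha$. This applies when $\xi^2$ has a regularly varying tail.

If instead $\mathbb P(\xi^2>x)=o(x^{-\alpha})$, then $\mathbb P(\vartheta\xi^2>x)=o(x^{-\alpha})$ by dominated convergence. In that case (I) holds, so $K>0$ and this term is negligible.

Now consider the second term. Under (II) it is at most $\mathbb P((\rho L+\xi)\eta R>x)=O(x^{-\kappa})=o(F(x))$.

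Under (I), put $Y=\eta R$. By (1) and dominated convergence, $y^\alpha\mathbb P(Y>y)\to\Gamma(1+\alpha)C_R$. The density of $Y$ is
$$y^{-1}\mathbb E\big[(y/R)e^{-y/R}\big]\le Cy^{-1}\mathbb E\big[\langle R/y\rangle^3\big]\le Cy^{-1-\alpha}.$$
So for $0<s<t$, the quantity $x^\alpha\mathbb P(sY\le x<tY)$ is at most $C(t^\alpha-s^\alpha)$, and it converges to $\Gamma(1+\alpha)C_R(t^\alpha-s^\alpha)$.

Take $s=\rho L$ and $t=\rho L+\xi$. Then $t^\alpha-s^\alpha$ is at most $\xi^\alpha$ if $\alpha\le1$, and at most $\alpha V^\alpha(1+L)^{\alpha-1}$ if $\alpha>1$. Both bounds are integrable. Hence $K<\infty$, and by dominated convergence the second term is asymptotic to $Kx^{-\alpha}$. ∎

What remains is the usual computation for a sum of independent variables with tail $\nu$. We use Potter's bounds and Karamata's theorem [3, §1.5].

Write $b=b(n)$ and $m=m(n)$. Fix $t>0$, and define $\varepsilon$ by $\log\cosh\sqrt\varepsilon=t/(2b)$. Then $\varepsilon=t/b+O(b^{-2})$. Also $nm=o(b^2)$; for $\alpha=2$ this holds because $K>0$. Hence $\varepsilon nm=tnm/b+o(1)$.

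**Step 1: asymptotics of $\Psi$.** We claim that
$$\frac n\mu\Psi(\varepsilon)=\frac{tnm}b-\Lambda(t)+o(1),\qquad n\delta(\varepsilon)=O(1).\tag{12}$$

Suppose first that $\alpha<2$. Let $\chi(y)$ be $0$, $\mathbf 1_{\{y\le e^{-\gamma}\}}$ or $1$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Then
$$\frac n\mu\Psi(\varepsilon)-\varepsilon nm=\varepsilon b\int_0^\infty\big(e^{-\varepsilon by}-\chi(y)\big)\,\frac n\mu\nu(by)\,dy .$$
By Lemma 3, $(n/\mu)\nu(by)\to y^{-\alpha}$. Since $\nu$ is bounded, Potter's bounds dominate this factor by $C\max(y^{-\alpha-\zeta},y^{-\alpha+\zeta})$ on all of $(0,\infty)$, for any small $\zeta>0$. So the right side converges to
$$t\int_0^\infty(e^{-ty}-\chi(y))\,y^{-\alpha}\,dy=-\Lambda(t).$$

Suppose next that $\alpha=2$, and put $J(y)=\int_0^yx\nu(x)\,dx\sim\int_1^yxF(x)\,dx$. By Karamata's theorem, $J$ is slowly varying and $y^2F(y)=o(J(y))$. Since $|1-e^{-z}-z\mathbf 1_{\{z\le1\}}|\le\langle z\rangle^2$,
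$$\varepsilon\mu m-\Psi(\varepsilon)=\varepsilon\int_0^\infty(1-e^{-\varepsilon x})\nu(x)\,dx=\varepsilon^2J(1/\varepsilon)+O(F(1/\varepsilon))\sim\frac{\mu t^2}{2n}.$$
This proves the first part of (12).

For the second part, note that $x^{-\kappa}+\mathbb P(\xi^2>x)=O(F(x))$. Therefore
$$\delta(\varepsilon)\le C\varepsilon^2\int_1^{1/\varepsilon}xF(x)\,dx=O(1/n),$$
by Karamata's theorem and the choice of $b$.

**Step 2: from blocks to sites.** There is a sequence $d_n\to\infty$, with $d_n=o(n)$ and $d_nm=o(b)$, such that $k_\pm=\lfloor n/\mu\pm d_n\rfloor$ satisfy
$$\mathbb P(S_{k_-}\le n\le S_{k_+})\to1.\tag{13}$$

- If $\alpha<1$, then $m=0$ and the law of large numbers suffices.
- If $\alpha=1$, then $m$ is slowly varying and $\mathbb E\xi^{3/2}<\infty$. Take $d_n=n^{2/3}$ and use the Marcinkiewicz–Zygmund law, $S_k-k\mu=o(k^{2/3})$ a.s.
- If $\alpha>1$, then $\mathbb E\xi^2<\infty$ and $\sqrt n=o(b)$. Take $d_n=(b\sqrt n)^{1/2}$ and use Chebyshev's inequality.

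By (12), $\Psi(\varepsilon)=O(m/b+1/n)$, so $d_n\Psi(\varepsilon)\to0$. The Proposition and (12) now give, for every $t>0$,
$$\mathbb E\exp\Big(-t\,\frac{\tau_{k_\pm}-2nm}{2b}\Big)=\exp\Big(\frac{tnm}b-k_\pm\Psi(\varepsilon)+o(1)\Big)\to e^{\Lambda(t)}.\tag{14}$$

**Step 3: conclusion.** Relation (14) implies $(\tau_{k_\pm}-2nm)/(2b)\Rightarrow\mathcal S_\alpha$. Indeed, $e^{-tz}$ vanishes at $+\infty$, and (14) at $2t$ gives uniform integrability at $-\infty$. So every vague subsequential limit has Laplace transform $e^{\Lambda}$ on $(0,\infty)$, and this determines it.

The same limit holds for $T_{S_{k_\pm}}$, because $\sup_k|T_{S_k}-\tau_k|<\infty$ a.s. By (13), $T_{S_{k_-}}\le T_n\le T_{S_{k_+}}$ with probability tending to one. This proves the Theorem. ∎

## 4. Consequences

### The statements of [1]

Write $\mathbb P(\xi>x)\sim x^{-2\alpha}\ell(x)$ when this tail is regularly varying. The following cases of [1] all satisfy (I):

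- (A1), where $\mathbb E\xi^{\max(2\alpha,1)}<\infty$;
- (A2), where $\ell\to0$;
- (A3), where $\ell\to C_\ell\in(0,\infty)$;
- (B1), where $\ell\to\infty$.

Their remaining case (B2) satisfies (II). In all five cases $\mu<\infty$.

In (A1)–(A3) we have $F(x)\sim K'x^{-\alpha}$. Here $K'=K$ in the first two cases, and $K'=K+C_\ell\,\mathbb E\vartheta^\alpha$ in the third. We may take
$$b(n)=(K'n/\mu)^{1/\alpha}\quad(\alpha<2),\qquad b(n)=(K'\mu^{-1}n\log n)^{1/2}\quad(\alpha=2).$$
This gives [1, Theorem 2.2], with $B_\alpha=2(K'/\mu)^{1/\alpha}$ and, for $\alpha>1$, $A_\alpha=2m$. For $\alpha=1$, take $A_1=B_1$, $C_1=0$ and $a(n)=\mu nm(n)/K'\sim n\log n$.

In (B1) and (B2) we obtain [1, Theorem 2.6]. Take $c_\alpha=b$ (or $r_2=b$), $B_\alpha^*=2$ and, for $\alpha>1$, $A_\alpha^*=2m$. For $\alpha=1$, take $A_1^*=1$ and $q_1(x)=x(2m(x)-1)$. This function is regularly varying of index $1$, because $m$ is slowly varying and $\lim 2m(x)\in(1,\infty]$.

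### The position of the walk

The usual inversion gives the limit laws for $X$ stated in [1, Corollaries 2.4 and 2.8].

**Corollary.** *If $\alpha<1$ and $2b(z_t)=t$, then $X_t/z_t\Rightarrow\mathcal S_\alpha^{-\alpha}$ as $t\to\infty$. If $\alpha\ge1$ and $2z_tm(z_t)=t$, then*
$$\frac{X_t-z_t}{b(z_t)/m(z_t)}\ \Longrightarrow\ -\mathcal S_\alpha .$$

*Proof.* Steps 2 and 3 apply equally to $k'=\lfloor n/\mu+2d_n\rfloor$. By shift invariance of the blocks, the walk returns to $S_{k_+}$ after time $T_{S_{k'}}$ with probability $\mathbb P(\inf_jX_j\le S_{k_+-k'})$. This tends to $0$ by transience. Hence
$$\mathbb P(T_{S_{k'}}\le t)-o(1)\le\mathbb P(X_t\ge n)\le\mathbb P(T_n\le t).$$
Since $\mathcal S_\alpha$ has a continuous law, it follows that, uniformly in $t$ as $n\to\infty$,
$$\mathbb P(X_t\ge n)=\mathbb P\Big(\mathcal S_\alpha\le\frac{t-2nm(n)}{2b(n)}\Big)+o(1).$$

Write $z=z_t$. For $\alpha<1$ and $y>0$, take $n=\lceil yz\rceil$. The fraction tends to $y^{-1/\alpha}$.

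For $\alpha\ge1$ and $y\in\mathbb R$, take $n=\lceil z+yb(z)/m(z)\rceil$. We have $b(z)/m(z)=o(z)$, by Karamata's theorem when $\alpha=1$. So $n\sim z$. Moreover, $z|m(n)-m(z)|$ vanishes if $\alpha>1$, and is $O(zF(b(z))\,|b(n)-b(z)|)=o(b(z))$ if $\alpha=1$. Therefore the fraction tends to $-y$. ∎

### The classical case

For $\xi\equiv1$ we have $\rho L\overset d=R$, and (1) gives
$$K=\alpha\,\Gamma(1+\alpha)\,C_R^2\,\mathbb E\rho^\alpha\log\rho .$$
So the argument also proves the theorem of [13] for $\alpha\le2$, and for $\alpha<2$ it recovers the constants of [7, 8]. For $\alpha=2$, with $v=(1-\mathbb E\rho)/(1+\mathbb E\rho)$, it gives
$$\frac{T_n-n/v}{\sqrt{n\log n}}\ \Longrightarrow\ \mathcal N\Big(0,\ \frac4{v^2\,\mathbb E\rho^2\log\rho}\Big).$$
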